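\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\ee}{{\rm e}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fr}{\mathfrak}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf MULTIPLICATIVE FLUCTUATION THEOREM FOR DIFFUSION PROCESSES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chetrite and Gaw\c{e}dzki derived a Gallavotti--Cohen symmetry for the joint rate function of all the stretching exponents of a diffusion process, assuming that this function exists. We prove the joint large deviation principle, and with it the symmetry, for completely reducible tangent processes, for all nondegenerate diffusions on compact surfaces, and for a class of processes with arbitrary, possibly non-reductive, structure group. This class contains every smooth homogeneous Kraichnan flow and every nondegenerate analytic driftless flow on a torus. We also show that the assumption is false in general. It fails for a smooth elliptic driftless flow on the torus of any dimension $d\geq3$, and for a linear equation with constant coefficients.
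\end{abstract}

\section{Introduction}

A {\bf fluctuation theorem} for a stationary dynamics makes two assertions: some quantity has a large deviations regime, and its rate function has a symmetry due to time inversion. Gallavotti and Cohen \cite{GC} proved both for the phase-space contraction of reversible Anosov systems. For the entropy production of diffusions, the symmetry goes back to Kurchan \cite{Kur} and to Lebowitz and Spohn \cite{LS}; see \cite{CJPS,Ge} for the present state of that subject. As a rule, the symmetry follows from an exact finite-time identity and the difficulty lies in the first assertion.

Extending an observation of Balkovsky, Falkovich and Fouxon \cite{BFF}, Chetrite and Gaw\c{e}dzki \cite{CG} obtained such an identity for the {\bf stretching exponents} $\rho_1\geq\dots\geq\rho_d$ of a general diffusion. These are the logarithms of the singular values of the derivative of the flow at time $T$. They deduced the {\bf multiplicative fluctuation relation}
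\begin{equation}\label{MGC}
Z(\sigma)-\sum_{i=1}^d\sigma_i=Z'(\sigma^*),\qquad \sigma^*=(-\sigma_d,\dots,-\sigma_1),
\end{equation}
between the rate functions of the vector $\rho/T$ in the forward and the backward process. The existence of $Z$ is postulated in \cite[Sect.\,16]{CG}. The function was computed for the isotropic Kraichnan model \cite{BF} and for a two-dimensional anisotropic one \cite{CDG}. The lack of a general theorem is pointed out in \cite{CDG,Gaw}.

Most rigorous results concern a single exponent. The growth of one vector was treated, under H\"ormander conditions on the motion of directions, by Arnold and Kliemann \cite{AK} and by Baxendale and Stroock \cite{BS}. For norms of matrix products, see \cite{PP,Corso}. The closest result on all the exponents together is that of Sert \cite{Sert}. He proved the joint large deviation principle for products of independent matrices that generate a Zariski dense semigroup in a connected reductive group. We know of no counterpart for general non-reductive groups. There the singular values depend on the whole history of the diagonal blocks and on exponentially precise cancellations between off-diagonal terms. Repeating a trajectory does not multiply its exponents, so the usual superadditivity is missing.

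The statement one would like to have is that $Z$ exists for every nondegenerate diffusion on a compact manifold. We show that this is true for $d\leq2$ and false for each $d\geq3$. In all dimensions we prove it under either of two conditions. The first is complete reducibility; this part carries the strategy of \cite{Sert} over to diffusions. The second, our main positive result, requires no irreducibility and asks instead that the tangent motion be generated by the noise. It settles the homogeneous Kraichnan model with arbitrary anisotropy and compressibility. Two counterexamples show that neither its bracket hypothesis nor its hypothesis on the drift can be dropped.

The main proof cuts a trajectory into a bounded number of nearly straight pieces and repeats each piece separately. All cancellations are then carried by the junctions, and their probability is the volume of a semialgebraic set. A theorem of Comte, Lion and Rolin \cite{CLR} shows that such a volume has an exponential rate. This permits us to change the time scale.

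Sect.\,\ref{s:forw} fixes the setup and Sect.\,\ref{s:thm} states the results with examples. Sects.\,\ref{s:conn}--\ref{s:two} treat the completely reducible and the two-dimensional cases, and Sect.\,\ref{s:noise} the noise-generated one. The counterexamples occupy Sects.\,\ref{s:torus} and \ref{s:lin}. Three lemmas on matrix groups are proved in the Appendices.

\section{Forward process and stretching exponents}\label{s:forw}

Let $M$ be a compact connected Riemannian manifold whose volume $dx$ has mass one. We consider the Stratonovich equation
\begin{equation}\label{SDE}
dx_t=u(x_t)\,dt+\sum_a v_a(x_t)\circ dW^a_t
\end{equation}
with finitely many smooth vector fields. It is always assumed {\bf nondegenerate}: the $v_a$ and their iterated brackets span $TM$. This is weaker than invertibility of the diffusion matrix.

Let $E\to M$ be a Euclidean vector bundle of rank $d$. Let $\tilde u,\tilde v_a$ be lifts of $u,v_a$ to its frame bundle that commute with $GL_d(\R)$. The lifted equation defines linear maps $X_t:E_{x_0}\to E_{x_t}$. The {\bf tangent process} is the case $E=TM$ with the natural lifts. If $M$ is a point, we get the linear equation
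\begin{equation}\label{lin}
dX=A_0X\,dt+\sum_aA_aX\circ dW^a .
\end{equation}
We write $\bP_x$ for the law with $x_0=x$ and $\bP=\int\bP_x\,dx$.

For an invertible linear map $g$, let $\rho(g)\in\R^d$ be the ordered vector of the logarithms of its singular values. We use the maximum norm on $\R^d$ and call $|g|=\|\rho(g)\|$ the {\bf size} of $g$. It is subadditive, and
\begin{equation}\label{stab}
\|\rho(\omega g\omega')-\rho(g)\|\leq|\omega|+|\omega'| .
\end{equation}
Two standard estimates will be used:
\begin{equation}\label{basic}
C^{-1}dy\leq\bP_x(x_1\in dy)\leq C\,dy,\qquad
\sup_x\bE_x\exp\big(c\sup_{t\leq1}|X_t|^2\big)<\infty .
\end{equation}
The first follows from H\"ormander's theorem and the strong maximum principle \cite{Bony}. The second holds because the logarithm of the length of a transported vector or covector is an It\^o process with bounded coefficients. For the unit steps $g_t=X_tX_{t-1}^{-1}$ it implies that, given $z\geq0$, there is $\Lambda$ with
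\begin{equation}\label{energy}
\bP\Big(\sum_{t=1}^T|g_t|^2>\Lambda T\Big)\leq\ee^{-(z+1)T}.
\end{equation}

We say that the {\bf large deviation principle} (LDP) holds if there is $Z:\R^d\to[0,\infty]$ with compact sublevel sets such that
\[
\liminf_{T\to\infty}\tfrac1T\ln\bP\big(\tfrac1T\rho(X_T)\in O\big)\geq-\inf_OZ,\qquad
\limsup_{T\to\infty}\tfrac1T\ln\bP\big(\tfrac1T\rho(X_T)\in F\big)\leq-\inf_FZ
\]
for open $O$ and closed $F$. By (\ref{stab}) and (\ref{basic}), the same bounds then hold under each $\bP_x$, also if $x_T$ is required to lie in a fixed non-empty open set. Put
\[
Z_-(\sigma)=-\lim_{\delta\to0}\limsup_{T\to\infty}\tfrac1T\ln\bP\big(\|\rho(X_T)-T\sigma\|<\delta T\big),
\]
and define $Z_+\geq Z_-$ in the same way with $\liminf$. Neither function changes if $T$ is restricted to a sequence with bounded gaps. The laws of $\rho(X_T)/T$ are exponentially tight, so the LDP is equivalent to $Z_+=Z_-$ \cite[Sect.\,4.1]{DZ}.

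Each existence proof therefore starts from $Z_-(\sigma)=z<\infty$. Along some sequence of integers $T\to\infty$ we then have
\begin{equation}\label{start}
\bP\big(\rho(X_T)=T\sigma+o(T)\big)\geq\ee^{-zT-o(T)},
\end{equation}
and we must show that $Z_+(\sigma)\leq z$. We fix a large $T$ of this sequence and construct events at times close to $mT$, for all large integers $m$. The symbol $m\,o(T)$ denotes a quantity bounded by $m\,\eta(T)$ for $m\geq m_0(T)$, where $\eta(T)/T\to0$.

\section{Backward process and fluctuation theorem}\label{s:thm}

The {\bf backward process} is given by (\ref{SDE}) with $u$ replaced by $-u$, and its quantities carry a prime. This is the natural time inversion of \cite{CG}. Composing it with an involution of $M$ would change $\rho$ only by a bounded amount. A subbundle of $E$ is called invariant if the flows of $\tilde u$ and of all $\tilde v_a$ preserve it.

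\head{Theorem 1 (Multiplicative fluctuation theorem).}{\it The LDP holds in each of the following cases.
\begin{itemize}
\item[\rm(A)] Every invariant subbundle of $E$ has an invariant complement.
\item[\rm(B)] The frame bundle has a connected principal subbundle $Q$ to which $\tilde u$ and the $\tilde v_a$ are tangent, and the $\tilde v_a$ with their brackets span $TQ$. The structure group $H$ of $Q$ may be any Lie subgroup of $GL_d(\R)$, closed or not, whose group of components is virtually nilpotent.
\item[\rm(C)] $d\leq2$.
\end{itemize}
For a tangent process, the LDP then holds for the backward process too, and the two rate functions satisfy} (\ref{MGC}).

\head{Theorem 2.}{\it {\rm(i)} For every $d\geq3$ there is a smooth elliptic equation {\rm(\ref{SDE})} on $\T^d$, with $u=0$, whose tangent process does not satisfy the LDP.

{\rm(ii)} There is an equation {\rm(\ref{lin})} with $d=13$ and a single Brownian motion that does not satisfy the LDP. It describes the tangent process of a uniformly elliptic ergodic diffusion in $\R^{13}$ with affine coefficients.}

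\medskip
The last sentence of Theorem 1 follows from the first by the argument of \cite{BFF,CG}. The inverse of the time-$T$ flow has the law of the backward flow \cite{Kun}, so the change of variables $x_0\mapsto x_T$ gives
\begin{equation}\label{trans}
\bE\big[\ee^{\sum_i\rho_i(X_T)}f(\rho(X_T)^*)\big]=\bE'\big[f(\rho(X'_T))\big].
\end{equation}
Hence $Z'_\pm(\sigma^*)=Z_\pm(\sigma)-\sum_i\sigma_i$ for every tangent process. Only the existence of $Z$ is at stake.

\head{Example 1.}Irreducible flows. Condition (A) holds if there is no proper invariant subbundle, in particular under a H\"ormander condition on the projective bundle. The drift is arbitrary.

\head{Example 2.}Linear equations. Condition (B) holds for (\ref{lin}) whenever $A_0$ belongs to the Lie algebra generated by the noise matrices $A_a$. One takes for $Q=H$ the corresponding connected group.

\head{Example 3.}Homogeneous Kraichnan model. For any smooth covariance $D^{ij}(x-y)$, the tangent process has the law of the solution of the It\^o equation $dX=\sum_aA_aX\,dW^a$, where $\sum_a(A_a)^i_k(A_a)^j_l=-\partial_k\partial_lD^{ij}(0)$; see \cite[Example 5]{CG}. By the symmetry in $k,l$, the Stratonovich drift is
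\[
A_0=-\tfrac12\sum_aA_a^2=-\tfrac12\sum_a(\tr A_a)A_a ,
\]
so Example 2 applies. Moreover, $\det X_T$ is the Girsanov density that turns $A_0$ into $-A_0$, which gives (\ref{trans}) with $\bE'=\bE$. Thus the LDP, and (\ref{MGC}) with $Z'=Z$, hold for every such model in every dimension.

\head{Example 4.}Analytic flows. Let $M$ and the $v_a$ be real analytic, and let $u$ lie in the Lie algebra generated by the $v_a$, for instance $u=0$. Suppose that $\pi_1(M)$ is virtually nilpotent, as for tori and spheres. Then the tangent process satisfies (B). Indeed, the orbit $Q$ of a frame under the flows of the $\tilde v_a$ is a principal subbundle. The brackets span $TQ$ by the Nagano--Sussmann theorem \cite{Jur}, and the group of components of $H$ is a quotient of $\pi_1(M)$.

\head{Remark 1.}The function $Z$ need not be convex. For the Kraichnan process $X_t={\rm diag}(\ee^{W^1_t-t/2},\ee^{2W^2_t-2t})$, it is the minimum of two quadratic polynomials whose difference is $\frac38(\sigma_1^2-\sigma_2^2)$. So $Z$ cannot in general be found as a Legendre transform.

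\section{Connectors}\label{s:conn}

A {\bf transport} is a linear map $E_x\to E_y$ obtained by following, for positive times, finitely many of the fields $\tilde u+\sum c_a\tilde v_a$ with constant $c_a$. Let $\Gamma(x,y)$ be the set of such maps. It is non-empty by nondegeneracy \cite{Jur}. By the support theorem, $X_t$ is almost surely a limit of transports in the manifold of triples $(x,y,g)$ with $g:E_x\to E_y$ invertible.

Suppose that subspaces $V_x\subset E_x$ are mapped into one another by all transports. Their dimension is then constant, so they are preserved by the flows in both directions of time. By the orbit theorem they form a smooth invariant subbundle. In particular, invariant subbundles correspond bijectively to $\Gamma(x,x)$-invariant subspaces of one fibre $E_x$.

The same argument applies, in both variables, to the linear span $\CA(x,y)$ of $\pi(\Gamma(x,y))$, where $\pi$ is any tensor representation. These spans form a vector bundle over $M\times M$, which contains $\pi(X_t)$ almost surely.

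\head{Lemma 1.}{\it {\rm(a)} There is $C$ such that $\bP_x(x_1\in dy,\,|X_1|\leq C)\geq C^{-1}dy$ for all $x$.

{\rm(b)} For each $x$ there is a limit of transports $\gamma_0\in GL(E_x)$ with the following property. For every $\gamma\in\gamma_0\Gamma(y,x)$ and every neighbourhood $\CO$ of $\gamma$ there are $s,c>0$ such that}
\[
\bP_{y'}(x_s\in dx',\,X_s\in\CO)\geq c\,dx'\qquad\text{\it for $y'$ near $y$ and $x'$ near $x$.}
\]

\noindent{\bf Proof.} Let $\psi$ be a smooth compactly supported function of triples. The Malliavin matrix of $x_1$ is nondegenerate, uniformly in $x$. Integration by parts \cite[Ch.\,2]{Nu} shows that $\bE_x[\psi(X_1);x_1\in dy]$ has a jointly continuous density $p^\psi(x,y)$. It also shows that $p^\psi$ converges uniformly to the transition density as the cutoff $\psi$ is removed. This gives (a).

The functional $\psi\mapsto p^\psi(x,x)$ is thus a non-zero positive measure on $GL(E_x)$. Take $\gamma_0$ in its support. For $\gamma=\gamma_0\gamma_1$, the process started near $y$ approximates $\gamma_1$ with probability bounded below, by the support theorem and the Feller property. One more unit step, with $\psi$ supported near $\gamma_0$, gives (b). \done

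\section{Completely reducible case}\label{s:red}

Assume (A) and (\ref{start}). As in \cite{Sert}, we select trajectories whose exponents add under concatenation. A trace argument replaces the theorem of Abels, Margulis and Soifer used there.

Call $\big(x_0,x_T,(\wedge^kX_T/\|\wedge^kX_T\|)_{k\leq d}\big)$ the type of a trajectory. It varies in a compact space. Along a subsequence, its law conditioned on the event in (\ref{start}) converges. Let $(x,y,(\xi_k))$ be a point in the support of the limit. Then (\ref{start}) remains true if the type is restricted to any fixed neighbourhood of that point.

Take $\pi=\bigotimes_k\wedge^k$. Then $\xi=\bigotimes_k\xi_k$ is a non-zero element of $\CA(x,y)$. By (A), the action of $\Gamma(x,x)$ on $E_x$ is completely reducible. By Chevalley's theorem on tensor products, so is its action through $\pi$. Hence the algebra $\CA(x,x)$ is semisimple and its trace form is nondegenerate. For any $\gamma_2\in\Gamma(y,x)$ we may therefore find $\gamma_1\in\Gamma(x,x)$ with $\tr[\pi(\gamma_1\gamma_2)\xi\pi(\gamma_0)]\neq0$. For $\gamma=\gamma_0\gamma_1\gamma_2$ this says that
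\[
\prod_k\tr\big[(\wedge^k\gamma)\,\xi_k\big]\neq0 .
\]
So none of the matrices $(\wedge^k\gamma)\xi_k$ is nilpotent.

If a matrix $B$ is not nilpotent, every product of $m$ matrices close to $B$ has norm between $\ee^{-Cm}$ and $\ee^{Cm}$. To see this, split the space into the parts where $B$ is invertible and nilpotent. Choose norms with $\|Bv_+\|\geq c\|v_+\|$ and $\|Bv_0\|\leq\frac c2\|v_0\|$. Nearby matrices preserve the cone $\|v_0\|\leq\|v_+\|$ and, on it, multiply $\|v_+\|$ by at least $c/2$.

Now concatenate $m$ trajectories from (\ref{start}) with type close to $(x,y,(\xi_k))$, each followed by a connector close to $\gamma$. By Lemma 1(b), this has probability at least $\ee^{-zmT-m\,o(T)}$. Since $\rho_1+\dots+\rho_k=\ln\|\wedge^kX\|$, on this event $\rho(X_{m(T+s)})=mT\sigma+m\,o(T)$. Letting $m\to\infty$ and then $T\to\infty$, we obtain $Z_+(\sigma)\leq z$. \done

\section{Two-dimensional case}\label{s:two}

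We may assume that $d=2$ and that (A) fails. There is then an invariant line subbundle. In orthonormal frames adapted to it, all transports and all $X_t$ are upper triangular. Let $\CA(x,y)$ be the span of $\Gamma(x,y)$. The algebra $\CA(x,x)$ is not semisimple, so it contains the matrix unit $e_{12}$. Hence every $\CA(x,y)$ does.

Let $a_t,c_t$ be the logarithms of the moduli of the diagonal entries of $X_t$, and let $f_t=c_t+a_T-a_t$. If all unit steps have size at most $b$, expanding their product gives
\begin{equation}\label{lpp}
\max(f_0,f_T)\leq\rho_1(X_T)\leq\max_tf_t+O(b+\ln T).
\end{equation}
In (\ref{start}) we may discard the event in (\ref{energy}), so that $b=O(\sqrt T)$. Then $f_t=\rho_1(X_T)+O(\sqrt T)$ for some integer $t<T$. Cut the trajectory there, drop one step, and use (\ref{basic}) and the pigeonhole principle. Along a subsequence we obtain two events of total duration $T-1$, the product of whose probabilities is at least $\ee^{-zT-o(T)}$. On them the steps have size $O(\sqrt T)$, and the increments of $(a,c)$ are $T(a',c')+o(T)$ and $T(a'',c'')+o(T)$, where
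\[
c'+a''=\sigma_1,\qquad a'+c''=\sigma_2,\qquad c'\geq a',\qquad a''\geq c''.
\]

Using Lemma 1(a), join $m$ copies of the first event into a trajectory $h'$ that ends at a point $y'$ near a fixed $x$. Join $m$ copies of the second into a trajectory $h''$ that starts at $y''$ near $x$. Consider $X=h''\gamma h'$ with a bounded connector $\gamma$. Up to $m\,o(T)$, the function $f$ increases along $h'$ and decreases along $h''$. By (\ref{lpp}), $\rho_1(X)\leq mT\sigma_1+m\,o(T)$. Also $\ln|\det X|=mT(\sigma_1+\sigma_2)+m\,o(T)$.

The entry $X_{12}$ is a linear form in $\gamma\in\CA(y',y'')$. Its value at $e_{12}$ is $h''_{11}h'_{22}$, of modulus $\ee^{mT\sigma_1+m\,o(T)}$. Choose a basis $(\gamma_i)$ of $\CA(x,x)$ inside $\gamma_0\Gamma(x,x)$. Any elements of $\CA(y',y'')$ close to the $\gamma_i$ form a basis in which $e_{12}$ has bounded coordinates. So for each pair $h',h''$ there is an $i$ such that $|X_{12}|\geq c\,|h''_{11}h'_{22}|$ for all $\gamma\in\CA(y',y'')$ close to $\gamma_i$. One index serves for at least a third of the mass of such pairs. Lemma 1(b) then gives $\rho(X)=mT\sigma+m\,o(T)$ with probability at least $\ee^{-zmT-m\,o(T)}$, and $Z_+(\sigma)\leq z$ follows. \done

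\section{Noise-generated case}\label{s:noise}

\subsection{The structure group}

Assume (B). Let $G$ be the identity component of the Zariski closure of $H$ in $GL_d(\R)$. We may replace $H$ by an open subgroup $H_1$ of finite index and $M$ by its finite cover $Q/H_1$. We therefore assume that $H\subset G$ and that the group of components $H/H^0$ is nilpotent.

Write $G=U\rtimes L$ with $U$ unipotent and $L$ reductive. Choose the scalar product of $\R^d$ so that $L$ is stable under transposition \cite{Mos}; this changes $\rho$ by a bounded amount. Then $L=SA_cK_c$ with commuting factors. Here $S$ is semisimple without compact factors, $A_c$ is a central group of positive symmetric matrices and $K_c$ is compact. We also have the Cartan decomposition $L=KAK$, with $K=L\cap O(d)$ and $A_c\subset A=\exp\fr a\subset SA_c$.

Split the Lie algebra of $U$ as $\fr u=\fr u_0\oplus\fr w$, where $\fr u_0$ is fixed by $SA_c$ and $\fr w$ is the sum of the non-trivial irreducible $SA_c$-submodules. Let $V$ be the group generated by $\exp\fr w$, and put
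\[
R=VS,\qquad N=\exp(\fr u_0)K_c,\qquad R_s=\{r\in R:|r|\leq s\}.
\]
Every element of the group $AN$ commutes with $A$. We denote by $\vol$ a Haar measure on $R$ and by $dc$ a right Haar measure on $H$.

\head{Lemma 2.}{\it {\rm(a)} $R$ is a closed, semialgebraic, unimodular normal subgroup of $G$, and $\vol R_s\leq\ee^{C(1+s)}$. Conjugation by $g\in G$ multiplies $\vol$ by $\ee^{O(|g|)}$. Each $g\in G$ may be written as $r\zeta=\zeta r'$, with $r,r'\in R$ and $\zeta\in A_cN$ of size at most $C(1+|g|)$.

{\rm(b)} $R\subset H$, and $dc$ is left invariant under $R$. There is a compact symmetric neighbourhood $\Omega_0$ of the identity in $H$ such that $R_s\subset\Omega_0^n$ for $n\geq C(1+s)$.}

\medskip
Part (b) is a form of the well-known exponential distortion of subgroups of Lie groups, compare \cite{Osin}. The next lemma is a finite-time relative of Kaimanovich's geometric version of the Oseledets theorem \cite{Kai}.

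\head{Lemma 3 (Straightening).}{\it Given $\Lambda,\epsilon>0$, there are $k_0$ and $\epsilon'>0$ such that the following holds for large $T$. Let $g_1,\dots,g_T\in G$ satisfy $\sum|g_t|^2\leq\Lambda T$, and let $\CG\subset\{1,\dots,T\}$ meet every subinterval of $[0,T]$ of length $\epsilon'T$. Then one can remove $k-1<k_0$ steps with indices in $\CG$ so that the products $h_1,\dots,h_k$ of the remaining runs of steps, possibly empty, have the form}
\[
h_j=r_ja_j\nu_jr'_j,\qquad r_j,r'_j\in R,\quad a_j\in A,\quad\nu_j\in N,
\]
{\it with $\sum_j(|r_j|+|r'_j|)\leq\epsilon T$ and $|\nu_j|=O(\sqrt T)$.}

\head{Lemma 4 (Repetition).}{\it For $\alpha\in\fr a$ there are $c>0$ and a neighbourhood $\CO$ of the identity in $G$ with the following property. Let $a=\ee^{T\alpha}$, $\omega_i\in\CO$, and $\zeta_i\in AN$ with $|\zeta_i|\leq\eta$, where $1+\eta\leq cT$. Then for all $m$}
\[
(a\zeta_m\omega_m)\cdots(a\zeta_1\omega_1)=\omega\,a^m\omega',\qquad|\omega|\leq1,\quad|\omega'|\leq m(\eta+2).
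\]

Lemmas 2, 3 and 4 are proved in Appendices A, B and C.

\subsection{The volume of cancellations}

Fix $\alpha_1,\dots,\alpha_k\in\fr a$, positive numbers $b_1,\dots,b_{k-1},\delta$, and $\sigma\in\R^d$. Let $\CV(T)$ be the product Haar measure of the set of $(w_j)\in\prod_jR_{b_jT}$ such that
\[
\big\|\rho\big(\ee^{T\alpha_k}w_{k-1}\ee^{T\alpha_{k-1}}\cdots w_1\ee^{T\alpha_1}\big)-T\sigma\big\|\leq\delta T .
\]
For $k=1$ this is the indicator of the inequality.

\head{Lemma 5.}{\it The limit of $T^{-1}\ln\CV(T)$ as $T\to\infty$ exists in $[-\infty,\infty)$.}

\medskip\noindent{\bf Proof.} We use the following theorem \cite{CLR}, \cite[Theorem 1.3]{CM}. If a semialgebraic function $f(p,y)$ is integrable in $y$ for all $p$ in a semialgebraic set, then $\int f(p,y)\,dy$ is a polynomial in globally subanalytic functions of $p$ and their logarithms.

Our set is compact and belongs to a semialgebraic family. The parameters $p$ are the matrices $\ee^{T\alpha_j}$ and the numbers $\ee^{b_jT}$, $\ee^{(\sigma_i\pm\delta)T}$. The Haar measure has a semialgebraic density in finitely many semialgebraic charts. Since the $\alpha_j$ have real eigenvalues, $\CV$ is definable in the structure $\R_{\rm an,exp}$, which is o-minimal \cite{DMM}. Thus either $\CV$ vanishes for large $T$, or $T^{-1}\ln\CV(T)$ is eventually defined and monotone. It is bounded above by Lemma 2(a). \done

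The following change of variables relates $\CV$ to the process. Let $h_j=r_ja_j\zeta_jr'_j$ with $r_j,r_j'\in R$, $a_j\in A$, $\zeta_j\in AN$ and $|\zeta_j|\leq\eta$. Let the $c_j$ lie in a fixed compact set. Then for $w_j\in R$
\begin{equation}\label{cov}
h_kc_{k-1}w_{k-1}h_{k-1}\cdots c_1w_1h_1=r_k\zeta\,\big(a_k\hat w_{k-1}a_{k-1}\cdots\hat w_1a_1\big)\,r'_1 .
\end{equation}
To get this, decompose the $c_j$ by Lemma 2(a) and move all factors from $AN$ to the left. Each map $w_j\mapsto\hat w_j$ is composed of left and right translations of $R$ and of a conjugation by an element of size $O(1+\eta)$. It multiplies $\vol$ by $\ee^{O(1+\eta)}$, and
\begin{equation}\label{cov2}
|\zeta|=O(1+\eta),\qquad\big|\,|\hat w_j|-|w_j|\,\big|\leq|r'_{j+1}|+|r_j|+O(1+\eta).
\end{equation}
The implied constants depend on $k$ and on the compact set.

\subsection{Cutting a trajectory}

Choose a measurable section of $Q$ with relatively compact image. In these frames the unit steps $g_t$ are elements of $H$, and $\rho$ changes by a bounded amount. Let $\mu_n$ be the law of $g_n\cdots g_1$ under $\bP$. By (B), the lifted process has a smooth positive transition density on $Q$. So for every compact $\Omega\subset H$
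\begin{equation}\label{dens}
C_\Omega^{-1}dy\,dc\leq\bP_x(x_1\in dy,\,g_1\in dc)\leq C_\Omega\,dy\,dc\qquad(c\in\Omega).
\end{equation}
Iterating the lower bound with $\Omega=\Omega_0^3$ along a word in $\Omega_0$, we get
\begin{equation}\label{minor}
\bP_x(x_n\in dy,\,g_n\cdots g_1\in dc)\geq\ee^{-Cn}dy\,dc\qquad(c\in\Omega_0^n).
\end{equation}

Assume (\ref{start}), take $\Lambda$ from (\ref{energy}), and fix a small $\epsilon>0$. Below, constants $C$ do not depend on $\epsilon$, but the terms $o(T)$ may. Take $k_0,\epsilon'$ from Lemma 3 and let $\CG=\{t:g_t\in\Omega\}$. The number $\sup_x\bP_x(g_1\notin\Omega)$ tends to zero as the compact set $\Omega$ grows. For large $\Omega$, therefore, $\CG$ misses an interval of length $\epsilon'T$ with probability at most $\ee^{-(z+1)T}$. So we may assume in (\ref{start}) that Lemma 3 applies.

There are only polynomially many choices for the removed times, for the integer parts of $\max(|r_j|,|r'_j|)$, and for the $\ln a_j$ up to a bounded error. Keep the most likely choice, and pass to a subsequence along which $k$ is constant and these data, divided by $T$, converge. We obtain lengths $n_j$ with $\sum n_j=T-k+1$, fixed $\alpha_j\in\fr a$, fixed $\beta_j>0$ with $\sum\beta_j\leq2\epsilon$, and $\eta=o(T)$. The bound (\ref{start}) still holds under the extra conditions that the removed steps $c_j$ lie in $\Omega$ and that
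\[
h_j\in\CB_j=\big\{r\,\ee^{T\alpha_j}\zeta\,r':\ r,r'\in R_{\beta_jT},\ \zeta\in AN,\ |\zeta|\leq\eta\big\}.
\]
Define $\CV$ with these $\alpha_j$, with $b_j=2(\beta_j+\beta_{j+1})$ and with $\delta=5\epsilon$.

By (\ref{dens}), on the set where all $c_j\in\Omega$, the joint law of the $h_j$ and $c_j$ is at most $C_\Omega^{k-1}\prod\mu_{n_j}(dh_j)\prod dc_j$. By right invariance, for $f\geq0$
\[
\vol(R_1)\int_\Omega f(c)\,dc\leq\int_{\Omega R_1}dc\int_{R_1}f(cw)\vol(dw).
\]
Apply this to each $c_j$, and then use (\ref{cov}) with the $h_j$ and $c_j$ fixed. By (\ref{cov2}) and (\ref{stab}), the point $(\hat w_j)$ belongs to the set that defines $\CV(T)$. Hence
\begin{equation}\label{upper}
\CV(T)\prod_{j=1}^k\mu_{n_j}(\CB_j)\geq\ee^{-zT-o(T)} .
\end{equation}
In particular, the limit in Lemma 5 is finite, and so
\begin{equation}\label{scale}
\CV(mT)=\CV(T)^m\,\ee^{m\,o(T)} .
\end{equation}

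\subsection{Changing the time scale}

We first lengthen each piece. Take $m$ blocks $r^{(i)}\ee^{T\alpha_j}\zeta^{(i)}r'^{(i)}\in\CB_j$, each of duration $n_j$. Join the $i$-th block to the next one by a connector from the set
\[
(r'^{(i+1)})^{-1}(\CO\cap\Omega_0)(r^{(i)})^{-1},
\]
where $\CO$ is given by Lemma 4 for $\alpha_j$. By Lemma 2(b), this set has a fixed positive Haar measure and lies in $\Omega_0^{l_j}$ with $l_j=\lceil C\beta_jT\rceil$. By (\ref{minor}), the concatenation, of duration $mn_j+(m-1)l_j$, has probability at least
\begin{equation}\label{long}
\big(\mu_{n_j}(\CB_j)\,\ee^{-C\beta_jT}\big)^m .
\end{equation}
By Lemmas 4 and 2(a), its product has the form $h_j=r_j\,\ee^{mT\alpha_j}\zeta_jr'_j$, where $r_j,r'_j\in R$ and $\zeta_j\in AN$ all have size $m\,o(T)$.

Next join these $k$ long pieces by connectors $c_j\in\Omega_0R_{s_j}$, where $s_j=2b_jmT$. By Lemma 2(b) we may give them durations $\lceil Cs_j\rceil$. Since $\sum b_j\leq8\epsilon$, the factor lost in (\ref{minor}) is at most $\ee^{C\epsilon mT}$. For $f\geq0$
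\[
\vol(R_s)\int_{\Omega_0R_s}f(c)\,dc\geq\int_{\Omega_0}dc\int_{R_s}f(cw)\vol(dw),
\]
and $\prod_j\vol R_{s_j}\leq\ee^{C\epsilon mT}$. Now use (\ref{cov}) in the opposite direction. By (\ref{cov2}), if $T$ is large, each $(\hat w_j)$ in the set that defines $\CV(mT)$ comes from some $(w_j)\in\prod R_{s_j}$. The whole product then has $\|\rho-mT\sigma\|\leq6\epsilon mT$.

Let $T_m$ be the total duration. Combining the last estimates with (\ref{long}), (\ref{scale}) and (\ref{upper}), we find for a large fixed $T$ and all large $m$
\[
\bP\big(\|\rho(X_{T_m})-mT\sigma\|\leq7\epsilon mT\big)\geq\ee^{-C\epsilon mT}\,\CV(mT)\prod_j\mu_{n_j}(\CB_j)^m\geq\ee^{-(z+C'\epsilon)mT}.
\]
The sequence $T_m$ has bounded gaps, and $|T_m-mT|\leq C\epsilon mT$. Since $\epsilon$ is arbitrary, $Z_+(\sigma)\leq z$. This completes the proof of Theorem 1. \done

\section{A smooth flow on the three-dimensional torus}\label{s:torus}

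Both counterexamples rest on one consequence of the LDP. Suppose that $\rho(X_T)/T$ lies in a compact subset of an open set $O$ with probability at least $\ee^{-C_0T}$, for a sequence of times. Then it lies in $O$ with probability at least $\ee^{-C_0T-o(T)}$ for all times.

In the first example, the particle must pass between two regions without feeling a certain shear. It can do so through a corridor whose effective width is at least $T^{-1/2}$ for some times $T$ and at most $T^{-3}$ for others.

\subsection{The model}

Let $\T=\R/2\pi\mathbb Z$. Let $\psi=\psi(x^1)$ be smooth with values in $[0,1]$, equal to $0$ on an arc $I_0$ and to $1$ on an arc $I_1$. Let $\theta$ be smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For even integers $T_n\geq4^n$ put $w_n=T_n^{-1/2}$, $T'_n=\lfloor(2w_n)^{-1/3}\rfloor$ and
\[
\beta(y)=\sum_n\exp(-w_n^{-1/4})\,\theta(|y|/w_n),\qquad|y|\leq\pi .
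\]
This is a smooth function on $\T$. If the $T_n$ grow fast enough, then
\begin{align}
\beta(y)+|\beta'(y)|&\leq\ee^{-T^2}&&\text{for }|y|\leq T^{-1/2},\ T=T_n,\label{wide}\\
\beta(y)&\geq\ee^{-o(T)}&&\text{for }|y|\geq T^{-3},\ T=T'_n.\label{narrow}
\end{align}
Set $(\lambda_1,\lambda_2,\lambda_3)=(1-\psi,\,-\psi,\,2\psi-1)$ and
\[
\phi_{ii}=\sqrt{4-2\lambda_i},\qquad\phi_{31}=1,\qquad\phi_{32}=\psi(1-\psi)\,\beta(x^2),
\]
the other $\phi_{ij}$ being zero. Let $k$ be a large integer and $\kappa=k^2$. We take $u=0$ and the noise fields
\[
\phi_{ij}\cos(kx^j)\,\partial_i,\qquad\phi_{ij}\sin(kx^j)\,\partial_i,\qquad\sqrt{7-\phi_{11}^2}\,\partial_1,\qquad\sqrt{7-\phi_{22}^2}\,\partial_2 .
\]
The diffusion matrix is diagonal and positive, and its $i$-th entry does not depend on $x^i$. So the It\^o correction vanishes.

Rotate the two Brownian motions of the pair $(i,j)$ by the angle $kx^j_t$. This gives independent Brownian motions $B_{ij},B'_{ij}$ such that the equation for $x_t$ involves neither $k$ nor the $B'_{ij}$. The pair $(x^1,x^2)$ is a Brownian motion with variance $7t$ in each coordinate. The tangent process solves the It\^o equation $dX=dS\,X$ with $S$ lower triangular. Here $dS_{ij}-k\phi_{ij}\,dB'_{ij}$ involves no $B'$ and has bounded coefficients independent of $k$. More precisely,
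\[
dS_{22}=k\phi_{22}\,dB'_{22},\quad dS_{33}=k\phi_{33}\,dB'_{33},\quad dS_{32}=k\phi_{32}\,dB'_{32}+\partial_2\phi_{32}\,dB_{32}.
\]
Put $Y(t)=\ee^{2\kappa t}X_t$. By variation of constants, $Y_{31}(T)$ is Gaussian given all the Brownian motions but $B'_{31}$. Likewise $(Y(T)^{-1})_{32}$ is Gaussian given all but $B'_{32}$. Their conditional variances are
\[
\Sigma_1^2=\kappa\int_0^T\!\Big(\frac{Y_{33}(T)Y_{11}(t)}{Y_{33}(t)}\Big)^2dt,\qquad
\Sigma_2^2=\kappa\int_0^T\!\phi_{32}^2\,J(t)^2dt,\qquad J(t)=\frac{Y_{22}(t)}{Y_{33}(t)Y_{22}(T)} .
\]

Let $\eta=10^{-3}$. Call an event negligible if its probability is at most $\ee^{-c\kappa T}$ for large $T$, with $c>0$ independent of the large integer $k$. Outside a negligible event the following hold.
\begin{itemize}
\item[(a)] $|\ln Y_{ii}(t)-\kappa\int_0^t\lambda_i|\leq\eta\kappa T$ for $t\leq T$, and all unit steps have size at most $T^{2/3}$.
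\item[(b)] $|Y_{31}(T)|\geq\ee^{-\eta\kappa T}\Sigma_1$ and $|(Y(T)^{-1})_{32}|\geq\ee^{-\eta\kappa T}\Sigma_2$.
\item[(c)] On each interval $[jT^{-2},(j+1)T^{-2}]\subset[0,T]$, the function $\psi(x^1_t)$ varies by less than $1/4$, and $|x^2_t|\geq T^{-3}$ during a time at least $T^{-8}$.
\end{itemize}
Indeed, (a) follows from (\ref{basic}) and the exponential inequality for the martingales $S_{ii}$, whose quadratic variation is $O(\kappa T)$. Property (b) is the bound on a Gaussian density. Property (c) fails with probability at most $\ee^{-cT^2}$, by the Brownian estimates for a move of order one in time $T^{-2}$, a move of $T^{-3}$ in time $T^{-8}$, and confinement to $|x^2|\leq2T^{-3}$ for a time $T^{-2}/2$.

Expand $Y(T)$ as a product of triangular unit steps. Under (a),
\begin{align}
\kappa^{-1}\ln\|Y(T)\|&\leq\max_{s\leq t}\Big(\int_0^s\lambda_1+\int_s^t\lambda_2+\int_t^T\lambda_3\Big)+6\eta T\nonumber\\
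&\leq(1+6\eta)T-\min_s\Big(\int_0^s\psi+\int_s^T(1-\psi)\Big).\label{norm}
\end{align}
Let $O$ be the open set of values of $\rho(X_T)/T$ described by
\begin{equation}\label{open}
\ln\|Y(T)\|>(1-10\eta)\kappa T,\qquad\ln\|Y(T)^{-1}\|<\tfrac34\kappa T .
\end{equation}

\subsection{The times $T=T'_n$}

We claim that (\ref{open}) is incompatible with (a)--(c). By (\ref{norm}) there would be an $s$ with $\int_0^s\psi+\int_s^T(1-\psi)\leq16\eta T$. By (a),
\[
\kappa^{-1}\ln J(t)\geq T-2\int_0^t\psi-\int_t^T(1-\psi)-3\eta T\geq0.86\,T\qquad\text{for }|t-s|\leq51\eta T .
\]
As $J(0)$ and $J(T)$ are diagonal entries of $Y(T)^{-1}$, the interval $|t-s|\leq51\eta T$ lies inside $(0,T)$. Then $\psi<1/3$ somewhere on $[s-50\eta T,s]$, and $\psi>2/3$ somewhere on $[s,s+50\eta T]$. So $\psi=1/2$ at a time in between. By (c) and (\ref{narrow}), $\Sigma_2\geq\ee^{0.85\kappa T}$, and (b) contradicts (\ref{open}). Thus (\ref{open}) is negligible at these times.

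\subsection{The times $T=T_n$}

Require that $x^1_t\in I_0$ on $[0,T/2]$, that $x^1_t\in I_1$ on $[T/2+1,T]$, and that $|x^2_t|\leq T^{-1/2}$ on the unit interval in between. This has probability at least $2\ee^{-C_0T}$, with $C_0$ independent of $k$. Under (a) and (b) we then have $\ln|Y_{31}(T)|\geq(1-5\eta)\kappa T$.

By (\ref{wide}), the coefficients of $dS_{32}$ are at most $k\ee^{-T^2}$ at all times. By (a) and the martingale inequality, outside a negligible event the $(3,2)$ entries of the unit steps and of their inverses are at most $\ee^{-T^2/2}$. Expand $Y(T)^{-1}$ as the product of the inverse steps. The terms containing a $(3,2)$ entry contribute $o(1)$, and the others give
\[
\kappa^{-1}\ln\|Y(T)^{-1}\|\leq\max_{t,\ i=2,3}\Big(-\int_0^t\lambda_i-\int_t^T\lambda_1\Big)+6\eta T\leq0.6\,T .
\]
Together with (\ref{norm}), these bounds place $\rho(X_T)/T$ in a fixed compact subset of $O$. Choose $k$ with $c\kappa>C_0$. This compact set then has probability at least $\ee^{-C_0T}$ at the times $T_n$, while $O$ has probability at most $\ee^{-c\kappa T}$ at the times $T'_n$. The LDP fails.

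For $d>3$, let the extra coordinates be independent Brownian motions. This inserts $d-3$ zeros into $\rho$. The insertion is a homeomorphism onto a closed set, so the LDP still fails. Theorem 2(i) is proved. \done

\section{A linear equation with log-periodic large deviations}\label{s:lin}

The second example has constant coefficients. Here a cancellation is possible only if the logarithm of a macroscopic duration is close to $2\pi\mathbb Z$. Let
\[
F(\tau,\xi)=\cos\xi-\tfrac9{10}-(\tau\ee^{-\xi}-1)^2 .
\]
This function belongs to the translation invariant space $\mathcal F$ spanned by the eight functions $1$, $\cos\xi$, $\sin\xi$ and $\tau^i\ee^{-j\xi}$ with $j=1,2$, $0\leq i\leq j$. For a large constant $k\geq40$, consider the system for $(p,q,y)\in\R\oplus\mathcal F\oplus\R$:
\[
dp=0,\qquad dq=(k+\partial_\xi)q\circ dW+\big((\partial_\tau-\partial_\xi)q+pF\big)dt,\qquad dy=q(0,0)\,dt .
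\]
Let $X^F$ be its fundamental matrix at time $T$. Let $X^1$ be the $3\times3$ matrix obtained when $\mathcal F$ is replaced by the constants and $F$ by $1$. Our process is $X_T=X^F\oplus X^1$.

For $s<t$ write $\tau=t-s$, $\Delta=W_t-W_s$ and $\xi=\Delta-\tau$. The propagator of $q$ is $\ee^{k\Delta}$ times the translation by $(\tau,\xi)$. The corner entries, from $p$ to $y$, are therefore
\[
Y_F=\iint_{0<s<t<T}\ee^{k\Delta}F(\tau,\xi)\,ds\,dt,\qquad Y_1=\iint_{0<s<t<T}\ee^{k\Delta}\,ds\,dt .
\]
The entries of the propagator are at most $CT^2\ee^{2T}(1+\ee^{k\Delta})$. Hence $\|X^F\|\leq\ee^{3T}\|X^1\|$ for large $T$. Conversely, the constant term of $F$ is not zero, so all entries of $X^1$ other than $Y_1$ are at most $C\|X^F\|$. Let
\[
O=\{\sigma:\ \sigma_1>k/4,\ \ \sigma_1-\sigma_2>3\}.
\]

\subsection{The times $T=\ee^{2\pi n+5}$}

Suppose that $\rho(X_T)/T\in O$ with $n$ large. The two comparisons above force $\|X^F\|\leq\ee^{-3T}\|X^1\|$ and $\ee^{kT/4}<\|X^1\|\leq2Y_1$. In particular $|Y_F|\leq2\ee^{-3T}Y_1$. Since $F\leq1/10$ everywhere, the pairs $(s,t)$ with $F\geq-1/10$ contribute at least a third of $Y_1$.

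For such pairs $\cos\xi\geq4/5$ and $(\tau\ee^{-\xi}-1)^2\leq1/5$. It follows that $\xi\leq\ln\tau+1$ and
\[
\ln\tau\in2\pi\mathbb Z+[-1.24,\,1.02].
\]
As $\tau\leq T$, this gives $\tau\leq T/50$, and so $\Delta\leq T/50+\ln T+1$. Then $Y_1\leq\ee^{kT/50+o(T)}$, a contradiction. At these times $O$ has probability zero.

\subsection{The times $T=2\ee^{2\pi n}$}

Let $w$ be piecewise linear, with values $0$, $-T/4$, $T/4+2\pi n$, $2\pi n$ at the times $0$, $T/4$, $3T/4$, $T$. Consider the paths
\[
W_t=w(t)+2\lambda t/T+b_t,\qquad0\leq\lambda\leq\pi,\quad b_0=b_T=0,\quad\sup|b|\leq1/k .
\]
The condition on $b$ concerns only the Brownian bridge and has probability at least $\ee^{-CT}$. The variable $\lambda=W_T/2-\pi n$ is independent of the bridge, and its density on $[0,\pi]$ is at least $\ee^{-T}$.

Put $D=|s-T/4|+|t-3T/4|$ and $\Delta_*=T/2+2\pi n+\lambda$. For large $n$,
\[
\Delta_*-2D-2/k\leq\Delta\leq\Delta_*-D/4+2/k .
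\]
Hence $\ee^{k\Delta}/Y_1\leq C_1k^2\ee^{-kD/4}$, with $C_1$ absolute. Also $F(\tau,\xi)$ differs from
\[
f(\lambda)=\cos\lambda-\tfrac9{10}-(\ee^{-\lambda}-1)^2
\]
by at most $C_1(D+1/k)\ee^{C_1D}$. Therefore $Y_F/Y_1=f(\lambda)+O(1/k)$, uniformly in $n$ and $b$.

Since $f(0)>0>f(\pi)$, for large fixed $k$ the entry $Y_F$ vanishes at some $\lambda\in(0,\pi)$, whatever $b$ is. Its derivative in $\lambda$ is at most $\ee^{CT}$. So with probability at least $\ee^{-C_0T}$ the path has the above form and $|Y_F|\leq1$. On this event $Y_1=\ee^{kT/2+o(T)}$, all other entries of $X_T$ are at most $\ee^{(k/4+3)T}$, and $\ln\det X_T=O(T)$. Thus $\rho(X_T)/T$ lies in a fixed compact subset of $O$, and the LDP fails.

Finally, write the system as (\ref{lin}) and consider $dx=(A_0-\gamma)x\,dt+A_1x\circ dW+dB$, with $B$ an independent Brownian motion in $\R^{13}$. This diffusion is uniformly elliptic. For large $\gamma$ it is ergodic, with Lyapunov function $\|x\|^2$. Its tangent process is $\ee^{-\gamma t}X_t$, for which the LDP fails as well. This proves Theorem 2(ii). \done

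\section{Conclusions}

The multiplicative fluctuation relation of \cite{CG} holds as a theorem about an existing rate function under any of the conditions (A), (B), (C). Among compact nondegenerate flows it holds without further conditions exactly in dimensions one and two. The flow of Sect.\,\ref{s:torus} shows that analyticity cannot be weakened to smoothness in Example 4. The equation of Sect.\,\ref{s:lin} shows that the condition on the drift cannot be dropped in Example 2.

We do not know whether the condition on the fundamental group in Example 4 is needed. Nor do we know whether an analytic tangent process with drift can violate the LDP on a compact manifold. The proofs give no closed formula for $Z$.

\appendix

\section{Proof of Lemma 2}

(a) The space $\fr w$ is stable under $L$ and under $\fr u_0$. So the algebra $\fr v$ that it generates is an ideal of $\fr g$. Since $[\fr s+\fr a_c,\fr u]=\fr w$, both $\fr r=\fr v+\fr s$ and $\fr r+\fr a_c$ are ideals, and $[\fr g,\fr r]=\fr r$.

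The group $R=V\rtimes S$ is the identity component of a real algebraic group. The determinant of any algebraic representation is trivial on it. This gives unimodularity, and also the left invariance of $dc$ in (b). Balls in $V$ and in $S$ have volume at most exponential in the size, which bounds $\vol R_s$. The effect of a conjugation is $|\det\Ad(g)|_{\fr r}|=\ee^{O(|g|)}$.

The projection $\ell:G\to L$ is polynomial in $g$ and $g^{-1}$. By the Cartan decomposition, $\ell(g)=sak$ with $s\in S$, $a\in A_c$, $k\in K_c$ of size $O(1+|g|)$. Also $g\,\ell(g)^{-1}=vu_0$, with $v\in V$ and $u_0\in\exp\fr u_0$ chosen polynomially. Then $g=(vs)(au_0k)$ is the required decomposition. We note for later use that $\chi(g)=a$ defines a homomorphism $G\to A_c$, trivial on $R$ and on $N$.

(b) By Zariski density, the Lie algebra $\fr h$ of $H$ is an ideal of $\fr g$. The group $H^0$ acts trivially on $\fr g/\fr h$, so $H$ acts there through a nilpotent group. By density, so does $G$. Hence $\fr g/\fr h$ is nilpotent, and $[\fr g,\fr r]=\fr r$ implies $\fr r\subset\fr h$.

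We claim that $\fr w$ is spanned by vectors $Y$ for which $\Ad(h)^nY\to0$ exponentially, for some $h\in H$. An irreducible submodule on which $S$ acts non-trivially is spanned by the $S$-translates of a vector of non-zero weight for $A\cap S$. For these we take $h\in S$. On any other submodule, $A_c$ acts by a non-trivial character $\alpha$. The determinant of $\Ad\ell(g)$ on the $\alpha$-weight space of $\fr u$ is a regular function of $g$, equal to a power of $\alpha(\chi(g))$. By density there is $h\in H$ with $\alpha(\chi(h))<1$. As $R\subset H$, we may take $h\in A_cN$. Elements of $N$ have eigenvalues of modulus one, so $h$ contracts that weight space. The claim follows.

For such $Y$, the identity $\ee^{tY}=h^{-n}\exp(t\Ad(h)^nY)h^n$ writes $\ee^{tY}$ as a word of length $O(\ln(2+|t|))$ in a fixed compact subset of $H$. Fix a basis $Y_i$ of $\fr w$ made of such vectors. Each $v\in V$ is a product of boundedly many $\ee^{tY_i}$ with $|t|\leq\ee^{C(1+|v|)}$. This follows by induction along the descending central series, using iterated commutators. Elements of $S$ have word length $O(1+|s|)$ by the Cartan decomposition. Together these give (b). \done

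\section{Proof of Lemma 3}

{\it The partition.} Put $\ell_t=\ell(g_t\cdots g_1)$ and $o_t=\ell_t^{-1}K$. These are points of the non-positively curved space $L/K$, in which ${\rm dist}(K,\ell K)$ is the Euclidean norm of $\rho(\ell)$. The energy of a partition $(t_j)$ of $[0,T]$ is
\[
\sum_j\frac{{\rm dist}(o_{t_{j-1}},o_{t_j})^2}{t_j-t_{j-1}} .
\]
By the Cauchy--Schwarz inequality it is at most $\Lambda'T$, with $\Lambda'=C(1+\Lambda)$.

On each piece compare $o_t$ with the constant-speed geodesic between its endpoints. Let $s_j$ be the largest distance at a time $t\in\CG$ in the piece, or zero if there is no such time. If $o$ divides the geodesic from $x$ to $y$ in the ratio $\lambda:(1-\lambda)$, non-positive curvature gives
\[
{\rm dist}(p,o)^2\leq(1-\lambda)\,{\rm dist}(p,x)^2+\lambda\,{\rm dist}(p,y)^2-\lambda(1-\lambda)\,{\rm dist}(x,y)^2 .
\]
So cutting the piece at the worst time raises the energy by at least $4s_j^2/(t_j-t_{j-1})$.

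Start from the trivial partition, and cut all pieces in this way as long as $\sum s_j>\epsilon_1T$. Each round adds at least $4\epsilon_1^2T$ to the energy. The procedure stops with at most $k_0=k_0(\Lambda,\epsilon_1)$ pieces. During a time $\epsilon'T$, neither the path nor a geodesic moves farther than $\sqrt{\Lambda'\epsilon'}\,T$. For small $\epsilon'$, the largest distances $\bar s_j$ over all times therefore satisfy $\sum\bar s_j\leq2\epsilon_1T$.

{\it One piece.} Renumber its steps as $g_1,\dots,g_n$ and put $s=\bar s_j+\sqrt{\Lambda'T}$. Write $\ell_n=k'ak$ with $k,k'\in K$ and $a\in A$. Closeness to the geodesic means that $\omega_t=\ell_tk^{-1}a^{-t/n}$ has size at most $s$. Moreover,
\[
\omega_t^{-1}g_t\,\omega_{t-1}=v_t\,a^{1/n},\qquad v_t\in U,\quad|v_t|\leq Cs .
\]
Let $\varphi$ be conjugation by $a^{1/n}$. We solve $v_t=w_t\,\varphi(w_{t-1})^{-1}$ with $w_t\in U$ of size at most $Cs$, by induction along the descending central series $(U_i)$.

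Suppose that all $v_t\in U_i$. On $U_i/U_{i+1}$ the equation is linear, and $\varphi$ is diagonalizable with positive eigenvalues. Solve it forward from $w_0=0$ for eigenvalues at most one, and backward from $w_n=0$ for the others. The solution is bounded by $Cn$ times the data, and $\ln n=O(s)$. Lift it to $U_i$, and replace $v_t$ by $w_t^{-1}v_t\,\varphi(w_{t-1})\in U_{i+1}$, which again has size $O(s)$. This completes the induction.

The product now telescopes to $g_n\cdots g_1=k'w_n\,a\,w_0^{-1}k$. Remove the last step of each piece except the final one. What remains of the piece is $h=\omega a\omega'$ with $|\omega|,|\omega'|\leq Cs$. By Lemma 2(a), $h=r\,a'\nu'r'$ with $a'\in A$, $\nu'\in N$, and $r,\nu',r'$ of size $O(s)$.

{\it The factor in $N$.} Each step lies in $RA_c\nu_t$ with $\nu_t\in N$ of size $O(\sqrt T)$. The subgroup $RA_c$ is normal, so $h\in RA_c\nu$, where $\nu$ is the product of the $\nu_t$. As $N$ is a compact extension of a unipotent group, the norm of $\nu$ is polynomial in $T$ and in the norms of the factors. So $|\nu|=O(\sqrt T)$.

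The element $\nu'\nu^{-1}$ lies in $N\cap RA_c$, hence in $R$, because $\chi$ is trivial on $N$. It commutes with $a'$ and can be absorbed into $r$. The sizes of all the factors $r,r'$ then add up to at most $C\epsilon_1T+O(k_0\sqrt T)$, where $C$ depends only on $G$. Take $\epsilon_1=\epsilon/2C$. \done

\section{Proof of Lemma 4}

Split $\fr g=\fr g_-\oplus\fr g_0\oplus\fr g_+$ according to the sign of the eigenvalues of ${\rm ad}\,\alpha$. The centralizer $G_0$ of $\alpha$ contains $AN$ and preserves this splitting. Choose $\CO\subset\{|g|\leq1\}$ so small that each element of $\CO^2$ has the form $\ee^{Y_-}y\,\ee^{Y_+}$, with $Y_\pm\in\fr g_\pm$, $y\in G_0$, $\|Y_\pm\|\leq1$ and $|y|\leq1$.

We show by induction that the product of the first $i$ factors equals $p_ib_iq_i$, where
\[
p_i\in\CO,\qquad b_i=(a\zeta_iy_i)\cdots(a\zeta_1y_1),\qquad|q_i|\leq i .
\]
Write $\omega_{i+1}p_i=\ee^{Y_-}y_{i+1}\ee^{Y_+}$ and put
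\[
p_{i+1}=\exp\big(\Ad(a\zeta_{i+1})Y_-\big),\qquad q_{i+1}=\exp\big(\Ad(b_i^{-1})Y_+\big)\,q_i .
\]
If $c$ is small, $\Ad(a\zeta_{i+1})$ contracts $\fr g_-$ enough to give $p_{i+1}\in\CO$. Each $\Ad(a\zeta_jy_j)^{-1}$ contracts $\fr g_+$, so $|q_{i+1}|\leq i+1$. Finally, $b_m=a^m\,\zeta_my_m\cdots\zeta_1y_1$, which gives the bound on $\omega'$. \done

\end{document}
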